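\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\EE{\mathbb{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\e{\mathrm{e}}
\newcommand\ii{\mathrm{i}}
\newcommand\dd{\mathrm{d}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cR{\mathcal{R}}

\begin{document}

\title{On the fundamental gap\\ of growth-fragmentation semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compare the speed at which a growth-fragmentation semigroup reaches its asymptotic profile with the speed at which it grows. For the uniform fragmentation kernel, and more generally for power kernels, we prove that under monotonicity assumptions on the rates the exponential rate of convergence is at least the Malthus exponent. This bound is attained. For general self-similar kernels we determine the relaxation time up to constant factors, uniformly over nondecreasing division rates. It is a bounded number of doubling times when the kernel has a density bounded below on an interval, and it obeys an inverse square law near the periodic case of equal mitosis.
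\end{abstract}

\section{Introduction}

Think of a suspension of polymers, or of a colony of cells, whose members gain mass at a deterministic speed and break at random times, without interacting and without losing mass when they break. After a while, the population grows exponentially and its size distribution stops changing. The question addressed here is how long this takes.

The mean behavior of such a system is governed by the operator
\[
\cA f(x)=c(x)f'(x)+K(x)\big(pf(x)-f(x)\big),\qquad pf(x):=\int_{(0,1)}f(ux)\,p(\dd u),\qquad x>0.
\]
Here $c>0$ is the growth rate and $K$ the division rate. The measure $p$ is the intensity of the relative masses of the fragments, so that $\int u\,p(\dd u)=1$. We shall use the notation
\[
s(x,y):=\int_x^y\frac{\dd z}{c(z)},\qquad \beta:=\frac Kc,\qquad \kappa(x):=\int_0^x\beta(z)\,\dd z,\qquad w:=\e^{-\kappa}.
\]
Thus $s(x,y)$ is the time needed to grow from $x$ to $y$, and $w(y)/w(x)$ is the probability of doing so without dividing. The semigroup $(T_t)_{t\geq0}$ generated by $\cA$ is given by the Feynman-Kac formula of Bertoin and Watson \cite{BW}. Equivalently, if $x(t)$ is defined by $s(x,x(t))=t$, it solves
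\begin{equation}\label{e:duh}
w(x)\,T_tf(x)=w(x(t))f(x(t))+\int_x^{x(t)}w(y)\beta(y)\,\big(pT_{t-s(x,y)}f\big)(y)\,\dd y .
\end{equation}
One speaks of Malthusian behavior when there are a number $\lambda$, a positive function $h$ and a measure $\nu$ with $\nu(h)=1$ such that
\begin{equation}\label{e:malthus}
\lim_{t\to\infty}\e^{-\lambda t}T_tf(x)=h(x)\,\nu(f).
\end{equation}

Bertoin \cite{Ber} characterized \eqref{e:malthus} for bounded coefficients and gave a criterion for the convergence to be exponential. He also pointed out why the speed matters: exponential growth cannot last, so the profile $\nu$ has a practical meaning only if it is reached early enough. From this point of view, the relevant quantity is the ratio between the rate of convergence, or spectral gap, and the Malthus exponent $\lambda$.

The existence of a gap is by now known under fairly general conditions; see \cite{BCG,BCGM,Ber,CCM,CGY,MS,VW}. Much less is known about its size. Realistic values have been obtained for special coefficients: constant or nearly constant rates \cite{GBWZ,LP,PR}, the uniform kernel with $c(x)=1$ and $K(x)=x$ \cite{EPW}, and the uniform kernel with $c(x)=x$ and $K$ a power \cite{GS}. The method of Ca\~nizo, Gabriel and Yolda\c{s} \cite{CGY} is general and constructive, but the bounds it produces depend heavily on the coefficients. For the uniform kernel and $c(x)=K(x)=x$, the rate stated in their introduction is smaller than $10^{-5000}$, whereas $\lambda=1$.

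Our purpose is to show that monotonicity of the rates suffices to control the ratio. Throughout, we assume that for some constant $A\geq2$,
\begin{equation}\label{e:H1}
c(x)\text{ and }x/c(x)\text{ are nondecreasing},
\end{equation}
\begin{equation}\label{e:H2}
K(x)\text{ and }x^{1-1/A}K(x)/c(x)\text{ are positive and nondecreasing},
\end{equation}
and that, for every $v\in(0,1]$,
\begin{equation}\label{e:H3}
p((0,1))\leq A,\qquad \int u^2p(\dd u)\leq1-\frac1A,\qquad \int_{(0,v)}\ln\frac vu\;p(\dd u)\leq A\,p((0,v)).
\end{equation}
The rate $K$ may be discontinuous and may increase arbitrarily fast. The second half of \eqref{e:H2} is a form of the usual balance condition between growth and division \cite{DG}. Equal mitosis, unequal mitosis and the Beta kernels satisfy \eqref{e:H3} when $A$ is large. We shall see that these assumptions ensure the existence of eigenelements $(\lambda,h,\nu)$, with $\lambda>0$.

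Our first result concerns the kernels $p(\dd u)=(\theta+1)u^{\theta-1}\dd u$ with $\theta>0$. The uniform kernel, which is the standard model for the breakage of polymers, corresponds to $\theta=1$.

\begin{theorem}\label{T1}
Let $p(\dd u)=(\theta+1)u^{\theta-1}\dd u$, and suppose that $x^{\theta-1}c(x)$ is nondecreasing, which is automatic when $\theta\geq1$. If $K/c$ is nondecreasing, then for every $x>0$ there is $C(x)<\infty$ such that
\begin{equation}\label{e:gap}
\big|T_tf(x)-\e^{\lambda t}h(x)\nu(f)\big|\leq C(x)\,(1+\sqrt t\,)
\end{equation}
for all $t\geq0$ and all continuous functions $f$ with $|f(y)|\leq1+y^2$. When $K/c$ is constant, one such function $f\not\equiv0$ satisfies $\nu(f)=0$ and $T_tf=f$ for all $t$.
\end{theorem}

So the convergence \eqref{e:malthus} takes place at every exponential rate smaller than $\lambda$, and $\lambda$ cannot be replaced by a larger number in general. In words, the distance to the profile is essentially halved each time the population doubles. This holds for every concave $c$ and every nondecreasing $K/c$ when the kernel is uniform. The statement is reminiscent of the fundamental gap theorems for Schr\"odinger operators with convex potentials \cite{AC,Lav}, where constant potentials are extremal, although $\cA$ is far from self-adjoint.

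No such bound can hold for all kernels, since equal mitosis with $c(x)=x$ oscillates forever \cite{BDG,DHT}. Our second result measures the influence of these oscillations. Let $\mu:=h\nu$, and consider on $L^2(\mu)$ the operators
\[
P_tf:=\e^{-\lambda t}\,T_t(hf)/h,\qquad P_\infty f:=\mu(f).
\]
The relaxation time and the spectral gap in this space are
\[
\tau:=\inf\{t\geq 0:\|P_t-P_\infty\|\leq1/2\},\qquad \mathrm{gap}:=-\lim_{t\to\infty}t^{-1}\ln\|P_t-P_\infty\|\geq\frac{\ln 2}{\tau}.
\]
By duality, $\tau$ is the time needed to divide the quadratic relative entropy of \cite{MMP} by four, for all initial conditions. Introduce further
\[
J(\dd x,\dd u):=\nu(\dd x)K(x)\,p(\dd u)\,h(ux),
\]
\[
D(\omega):=\int\big(1-\cos(\omega\, s(ux,x))\big)J(\dd x,\dd u),\qquad D:=\inf_{\omega\geq\lambda}D(\omega),
\]
and the typical mass at division $x_*:=\sup\{x>0:x\beta(x)\leq8A\}$. From now on, $C$ denotes a positive constant that \emph{depends on $A$ only} and may change from line to line, and $a\asymp b$ means that $b/C\leq a\leq Cb$.

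\begin{theorem}\label{T2}
Under \eqref{e:H1}, \eqref{e:H2} and \eqref{e:H3}, we have
\begin{equation}\label{e:tau}
\lambda\asymp c(x_*)/x_*\qquad\text{and}\qquad \tau\asymp1/D,
\end{equation}
and $\mathrm{gap}\asymp D$ whenever $D\leq\lambda/C$. Moreover,
\begin{equation}\label{e:bracket}
\frac\lambda C\,\mathbf 1_{\{x>x_*\}}\,\e^{-C\kappa(x)}u^C\leq\frac{J(\dd x,\dd u)}{\beta(x)\dd x\;p(\dd u)}\leq C\lambda\,\e^{-\kappa(x)/C}.
\end{equation}
\end{theorem}

Thanks to \eqref{e:bracket}, the relaxation time is bounded from above and from below directly in terms of $c$, $K$ and $p$. The two bounds match in the following standard situations.

\begin{corollary}\label{C}
\begin{enumerate}
\item If $p(\dd u)\geq A^{-1}\dd u$ on some interval of length $1/A$, then $\lambda\tau\asymp1$.
\item If $c(x)=x$ and $p$ is carried by $[1/A,1)$, then
\[
\frac1\tau\asymp\inf_{\omega\geq1}\int\big(1-\cos(\omega\ln u)\big)p(\dd u).
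\]
In particular, $\tau\asymp\sigma^{-2}$ when $p$ is uniform on $(\frac12-\sigma,\frac12+\sigma)$ with $0<\sigma\leq\frac14$.
\item If $p=2\delta_{1/2}$, $c(x)=x^\alpha$ and $K(x)=x^\gamma$, with $0\leq\alpha<1$, $\gamma\geq0$ and $\gamma+1-\alpha\geq1/A$, then
\[
\lambda\tau\asymp\Big(\frac{\gamma+1-\alpha}{1-\alpha}\Big)^2.
\]
\end{enumerate}
\end{corollary}

In (i) and (ii), the division rate plays no role in the estimate. Here is an informal way to read Theorem \ref{T2}. A division $x\to ux$ sets the growth of a lineage back by the time $s(ux,x)$. If all these delays are close to multiples of $2\pi/\omega$, the population keeps a phase, and $D(\omega)$ is the rate at which this phase diffuses. The theorem says that, for monotone rates, nothing else can make relaxation slower than growth. Damping rates proportional to a variance are familiar in the biophysics literature; see for instance \cite{Jaf}.

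The two theorems are proved in the next two sections, each of which begins with an outline of the argument. Section \ref{s:MC} contains further comments.

We end this introduction with two conventions. First, our assumptions are unaffected by a change of the units of mass and time, and we choose these so that $x_*=c(x_*)=1$. Then $\kappa(1)\leq8A^2$, and
\begin{equation}\label{e:norm}
\begin{aligned}
&x\leq c(x)\leq1\ \text{ and }\ K(x)\leq8A&&\text{for }x<1,\\
&1\leq c(x)\leq x,\quad K(x)\geq8A\ \text{ and }\ x\beta(x)\geq8A&&\text{for }x>1.
\end{aligned}
\end{equation}
Second, we apply $T_t$ to functions that are bounded on bounded sets. As $K$ is one of them and $p$ is finite, \eqref{e:duh} has a unique solution in this class, and it is obtained by iteration. This solution is jointly continuous when $f$ is continuous. If $f$ is locally absolutely continuous, then $\cA f=qf$ a.e.\ implies $T_tf=\e^{qt}f$, and for $f\geq0$ the same holds with inequalities $\leq$.

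\section{Proof of Theorem \ref{T1}}

We first construct the eigenelements, together with the tilted Markov process of \cite{BW}. This part is valid for all kernels, and its estimates will serve again in Section \ref{s:T2}. We then turn to power kernels. It is classical that they become local when one passes to primitives \cite{EPW,ZM}. We use this to exhibit an indefinite quadratic form which decreases along the semigroup, and we show that this form has only one negative direction. As in the inertia theorem for matrices \cite{OS}, there is then room for only one exponentially growing mode.

\subsection{Constructing a monotone eigenfunction}

Let $\cB$ be the Banach space of measurable functions $f$ such that $f(x)/(1+x^2)$ is bounded. The idea that monotonicity of $K$ propagates to solutions was used in \cite{BCGM} for a constant growth rate.

\begin{lemma}\label{L1}
There are $\lambda\in[1/2,24A^2]$ and a positive, nondecreasing, locally absolutely continuous function $h$ with $h(1)=1$ and $\cA h=\lambda h$ a.e. Moreover,
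\begin{equation}\label{e:h}
h(x)\leq C(x/r)^2h(r)\quad\text{for }x\geq r\geq1,\qquad u^C/C\leq h(ux)/h(x)\leq1\quad\text{for }x>0,\ u<1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be a standard exponential variable and define $Z_x$ by $\kappa(Z_x)=\kappa(x)+\xi$. This is the mass at division of an individual started from $x$. For $q\geq0$, set
\[
S_qf(x):=\EE\big(\e^{-qs(x,Z_x)}pf(Z_x)\big)=\frac1{w(x)}\int_x^\infty\e^{-qs(x,z)}w(z)\beta(z)\,pf(z)\,\dd z.
\]
Clearly $Z_x$ increases with $x$. The time $s(x,Z_x)$ is nonincreasing in $x$, because $K$ is nondecreasing. Hence $S_q$ preserves the cone of nonnegative nondecreasing functions. For $x\geq1$, \eqref{e:norm} shows that $Z_x$ exceeds $z\geq x$ with probability at most $(x/z)^{8A}$, so $\EE(Z_x^2)\leq x^2/(1-\frac1{4A})$. With \eqref{e:H3} and monotonicity, this gives
\begin{equation}\label{e:S0}
S_q1\leq A,\qquad S_q(x^2)\leq\Big(1-\frac1{2A}\Big)(x\vee1)^2.
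\end{equation}

The function $v_q:=\sum_{n\geq0}S_q^n1$ and its partial sums are nondecreasing. Let $r\geq1$ and $C_1:=2A(A+1)$. If a partial sum is at most $C_1v_q(r)(x/r)^2$ on $[r,\infty)$, then it is at most $v_q(r)(1+C_1(x/r)^2)$ everywhere, and by \eqref{e:S0} the next partial sum obeys the first bound again. Therefore
\begin{equation}\label{e:vq}
v_q(x)\leq C_1v_q(r)(x/r)^2,\qquad x\geq r\geq1.
\end{equation}
We also get from \eqref{e:S0} that $\sum_nS_q^n(x^2)\leq2A(x^2+v_q)$. It follows that $v_q(1)<\infty$ if and only if the positive operator $S_q$ has spectral radius smaller than $1$ on $\cB$. Since $q\mapsto S_q$ is continuous in norm on $(0,\infty)$, the set $I:=\{q>0:v_q(1)<\infty\}$ is open.

We locate $I$ with two test functions. For $f(x)=\sqrt x$, we have $\int(\sqrt u-u)p(\dd u)\geq\frac12\int u(1-u)p(\dd u)\geq\frac1{2A}$, so \eqref{e:norm} yields $\cA f\geq f/2$. Multiplying by $\e^{-s(1,x)/2}w/c$ and integrating gives $S_{1/2}f\geq f$, whence $1/2\notin I$. For $V(x):=(2A)^{-2}+x^2$, we have
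\begin{equation}\label{e:V}
\cA V+\frac{K\,pV}{2A}\leq2xc(x)+K(x)\frac{1-x^2}{2A}\leq 6(1+x^2)\leq24A^2\,V.
\end{equation}
In the same way, $(1+\frac1{2A})S_qV\leq V$ for $q=24A^2$, whence $24A^2\in I$. Thus $I=(\lambda,\infty)$ for some $\lambda\in[1/2,24A^2]$, and $v_q(1)\uparrow\infty$ as $q\downarrow\lambda$.

By Helly's theorem, $v_q/v_q(1)$ converges pointwise to a nondecreasing function $h$ along some sequence $q\downarrow\lambda$. The identity $v_q=1+S_qv_q$ and the domination \eqref{e:vq} give $h=S_\lambda h$, as well as the first bound in \eqref{e:h}. So $h$ is positive and locally absolutely continuous, $\cA h=\lambda h$, and $\e^{-\lambda s(1,x)}w(x)h(x)$ is nonincreasing. The last fact implies $h(y)\geq\e^{-\kappa(1)}(y/x)^\lambda h(x)$ for $y<x\leq1$, which completes the proof of \eqref{e:h}.
\end{proof}

\subsection{Tilting the dynamics}

Let $Y$ be the Markov process that grows at speed $c$ and jumps from $x$ to $ux$ at rate $K(x)p(\dd u)h(ux)/h(x)$. With $\delta:=1/(2A^2)$, the inequality $\int u(1-u)p(\dd u)\geq1/A$ forces $p([\delta,1-\delta])\geq2/A$. By \eqref{e:h}, the total jump rate is thus between $K/C$ and $AK$, and each jump has a ratio $u\leq1-\delta$ with probability at least $1/C$. In particular, $Y$ is irreducible and does not explode. The probability that it goes from $x$ to $z>x$ without jumping is $\e^{-\lambda s(x,z)}w(z)h(z)/(w(x)h(x))$, so \eqref{e:duh} shows that its semigroup is $P_t$.

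Set $H:=\inf\{t>0:Y_t=1\}$. The process makes no net progress during an excursion from $1$. Hence, if $x_j\to u_jx_j$ are the jumps of the excursion,
\begin{equation}\label{e:sum}
H=\sum_js(u_jx_j,x_j).
\end{equation}
We shall prove that $\EE_1(H)<\infty$. We then define $\mu$ as the stationary law of $Y$, and $\nu:=\mu/h$. Let $\Phi(r)$ be the long-run rate of visits to $r$, so that $\Phi(1)=1/\EE_1(H)$. By the cycle formula and compensation,
\begin{equation}\label{e:kac}
\mu(f)=\Phi(1)\,\EE_1\Big(\int_0^Hf(Y_t)\dd t\Big),\qquad J=\Phi(1)\,\EE_1\Big(\sum_j\delta_{(x_j,u_j)}\Big).
\end{equation}
Every level is crossed upwards by growth as often as it is crossed downwards by a jump, and so
\begin{equation}\label{e:flux}
\mu(\dd r)=\Phi(r)\frac{\dd r}{c(r)},\qquad\Phi(r)=J(ux<r<x).
\end{equation}
Finally, let $m$ be the sum of $\mu$ and of the images of $J$ under $(x,u)\mapsto x$ and $(x,u)\mapsto ux$. It is equivalent to Lebesgue measure.

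\begin{lemma}\label{L2}
We have $\EE_1(H)\asymp1$, and the total mass of $m$ is at most $C$. Moreover,
\begin{equation}\label{e:cheeger}
m((r,\infty))\leq C\Phi(r)\quad\text{for }r\geq1,\qquad m((0,r))\leq C\Phi(r)\quad\text{for }r\leq1,
\end{equation}
and
\begin{equation}\label{e:Phi}
\mathbf 1_{\{r>1\}}\,\e^{-A\kappa(r)}/C\leq\Phi(r)\leq C\e^{-\kappa(r)/C}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $r\geq1$ and let $W(x):=\big((8A^2)^{-1}+(x/r)^2\big)/h(x)$. If $\zeta$ is the first jump time, \eqref{e:S0} gives for $x\geq r$
\[
\EE_x\big(\e^{\lambda\zeta}W(Y_\zeta)\big)=\frac{S_0(hW)(x)}{h(x)}\leq\Big(1-\frac3{8A}\Big)W(x).
\]
By \eqref{e:h}, $W\geq W(r)/C$ everywhere. Let $\sigma_r$ be the first time at which $Y$ falls below $r$, and $n_r$ the number of jumps up to that time. Optional stopping shows that $\EE_r\big((1-\frac3{8A})^{-n_r}\e^{\lambda\sigma_r}\big)\leq C$, and a fortiori
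\begin{equation}\label{e:right}
\EE_r(n_r+\sigma_r)\leq C.
\end{equation}

Now fix $r\leq1$. From any point below $r$, the process reaches $r$ without jumping with probability at least $\e^{-A\kappa(1)}$. The mean number of jumps during a sojourn below $r$ is therefore at most $C$. Consider a jump from $x$ that lands below $r$, and put $v:=1\wedge(r/x)$. Its ratio $u$ has a law proportional to $h(ux)p(\dd u)$ on $(0,v)$. Since $h(ux)$ is nondecreasing in $u$ and $s(ux,vx)\leq\ln(v/u)$, Chebyshev's association inequality and \eqref{e:H3} show that the mean of $s(ux,vx)$ is at most $A$. The time spent below $r$ during an excursion from $1$ is the sum of $s(ux,vx)$ over these jumps. So its mean is at most $A$ times their mean number.

Taking $r=1$ in these two paragraphs, we see that $H$ and the number of jumps before $H$ have means at most $C$ under the law of $Y$ started from $1$. With probability at least $1/C$, the first jump has ratio at most $1-\delta$, and it then contributes at least $\delta$ to \eqref{e:sum}. This proves the first two claims.

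For $r\geq1$, each visit to $r$ starts one sojourn above $r$. Hence $\mu((r,\infty))=\Phi(r)\EE_r(\sigma_r)$ and $J(x>r)=\Phi(r)\EE_r(n_r)$. For $r\leq1$, sojourns below $r$ start at rate $\Phi(r)$, so $J(ux<r)\leq C\Phi(r)$, and we have seen that $\mu((0,r))\leq A\,J(ux<r)$. This gives \eqref{e:cheeger}.

The lower bound in \eqref{e:Phi} comes from paths that go from $1$ to $r$ without jumping. For the upper bound, put $G(r):=J(x>r)$. On $[1,\infty)$ we have $\Phi\leq G\leq C\Phi$ and $-G'\geq\beta\Phi/C\geq\beta G/C$, and we integrate this inequality. On $(0,1)$, both $\Phi$ and $\kappa$ are at most $C$.
\end{proof}

\subsection{A quadratic Lyapunov functional}

In the rest of this section, the assumptions of Theorem \ref{T1} are in force. For $f\in\cB$, write
\[
\hat f(x):=\int_0^xy^{\theta-1}f(y)\,\dd y .
\]
Then $pf=(\theta+1)x^{-\theta}\hat f$, and when $f$ is locally absolutely continuous,
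\begin{equation}\label{e:local}
\frac wc\,\cA f=(wf)'+(\theta+1)\beta w\,x^{-\theta}\hat f.
\end{equation}
The central object of the proof is the symmetric form
\[
Q(f,g):=\int_0^\infty w\,\Big(x^{\theta-1}fg-(\theta+1)\beta\,x^{-\theta}\hat f\hat g\Big)\dd x,\qquad Q(f):=Q(f,f).
\]
Because $\beta$ is positive and nondecreasing, $w$ decays at least exponentially, and the probability density $\beta w$ has moments of all orders. Also $\hat f(x)=O(x^\theta(1+x^2))$ and $c(x)\geq x\wedge1$. These bounds ensure that the integrals below converge and that the boundary terms at $0$ and $\infty$ vanish.

\begin{lemma}\label{L3}
Let $f\in\cB$ be continuous. Put $f_t:=T_tf$ and $\Gamma_t(x):=\sup_{r\leq t}|\hat f_r(x)-\hat f(x)|$. Then
\begin{equation}\label{e:energy}
\int_0^\infty\frac{\beta w\,x^{1-\theta}}{c}\,\Gamma_t^2\,\dd x\leq t\,\big(Q(f)-Q(f_t)\big).
\end{equation}
In particular, $t\mapsto Q(f_t)$ is nonincreasing, and $Q(h)<0$.
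\end{lemma}

\begin{proof}
Set $\varpi:=wx^{1-\theta}/c$. Since $x^{1-\theta}/c$ is nonincreasing, $-\dd\varpi\geq\beta\varpi\,\dd x$. Suppose that $v\in\cB$ is locally absolutely continuous and that $\cA v=g\in\cB$. Multiply \eqref{e:local}, written for $v$, by $\hat g$, and integrate by parts on each side. This gives
\begin{equation}\label{e:diss}
-Q(v,g)=\int_0^\infty\frac wc\,g\,\hat g\,\dd x=\int_0^\infty\varpi\,\hat g\,\hat g'\,\dd x=\frac12\int_0^\infty\hat g^2\,(-\dd\varpi)\geq\frac12\int_0^\infty\beta\varpi\,\hat g^2\,\dd x.
\end{equation}
The choice $v=h$, $g=\lambda h$ shows that $Q(h)<0$.

By \eqref{e:V}, $f_t$ is bounded in $\cB$ on bounded time intervals. Take a $\mathcal C^1$ probability density $\eta$ with compact support in $(0,1)$, and let $v_t:=\int\eta(r)f_{t+r}\,\dd r=T_tv_0$. This function is differentiable in $t$. Its derivative $g_t=-\int\eta'(r)f_{t+r}\,\dd r$ is jointly continuous and locally bounded in $\cB$. Equation \eqref{e:duh} over a time $\varepsilon$ reads
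\[
(wv_t)(x(\varepsilon))-(wv_t)(x)=w(x)\big(v_{t+\varepsilon}(x)-v_t(x)\big)-\int_x^{x(\varepsilon)}w\beta\,pv_{t+\varepsilon-s(x,y)}\,\dd y .
\]
It shows that $v_t$ is locally Lipschitz and that $\cA v_t=g_t$ a.e. Therefore \eqref{e:diss} yields
\[
\frac{\dd}{\dd t}Q(v_t)=2Q(v_t,g_t)\leq-\int_0^\infty\beta\varpi\,(\partial_t\hat v_t)^2\,\dd x.
\]
Since $\sup_{r\leq t}(\hat v_r-\hat v_0)^2\leq t\int_0^t(\partial_r\hat v_r)^2\dd r$, we obtain \eqref{e:energy} for $v_0$. We then let $\eta$ tend to $\delta_0$, using Fatou's lemma on the left and dominated convergence on the right. Monotonicity follows by applying \eqref{e:energy} to each $f_r$.
\end{proof}

Next comes a Hardy inequality with one constraint. This is where the monotonicity of $K/c$ is essential.

\begin{lemma}\label{L4}
There is $x_0>0$ such that $Q(f)\geq0$ for every $f\in\cB$ with $\hat f(x_0)=0$.
\end{lemma}

\begin{proof}
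Let $x_0:=\sup\{x>0:x\beta(x)\leq\theta+1\}$. As $\beta$ is nondecreasing, it is at most $(\theta+1)/x_0$ on $(0,x_0)$ and at least $(\theta+1)/x_0$ on $(x_0,\infty)$. Consider the affine function $\phi(x):=\theta x_0/(\theta+1)-x$. We have
\begin{equation}\label{e:phi}
\hat\phi(x)=\frac{x^\theta(x_0-x)}{\theta+1},\qquad\cA\phi(x)=c(x)\Big(\frac{x_0\beta(x)}{\theta+1}-1\Big),
\end{equation}
so $\hat\phi\,\cA\phi\leq0$. By \eqref{e:local}, this means that
\[
-(w\phi)'/\hat\phi\geq(\theta+1)\beta w\,x^{-\theta}\qquad\text{a.e.}
\]
Away from $x_0$, Picone's identity then gives
\begin{align*}
wx^{\theta-1}f^2-\Big(w\phi\,\frac{\hat f^2}{\hat\phi}\Big)'&=wx^{\theta-1}\Big(f-\phi\,\frac{\hat f}{\hat\phi}\Big)^2-\frac{(w\phi)'}{\hat\phi}\,\hat f^2\\
&\geq(\theta+1)\beta w\,x^{-\theta}\hat f^2.
\end{align*}
We integrate over $(0,x_0)$ and over $(x_0,\infty)$. The boundary terms at $x_0$ vanish, because $\hat f(x)=O(|x-x_0|)$ and $\hat\phi$ has a simple zero there.
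\end{proof}

\subsection{Proof of \eqref{e:gap}}

Let $f\in\cB$ be continuous. For each $t$, choose $\alpha_t\in\RR$ so that $\hat f_t(x_0)=\alpha_t\e^{\lambda t}\hat h(x_0)$. Lemma \ref{L4} shows that $Q(T_t(f-\alpha_th))\geq0$, and then Lemma \ref{L3} shows that
\[
Q\big(T_r(f-\alpha_th)\big)\geq0\qquad\text{for all }r\in[0,t].
\]
Taking $r=0$ and recalling that $Q(h)<0$, we see that $\alpha_t$ stays bounded. Let $\alpha$ be a limit point as $t\to\infty$, and put $g:=f-\alpha h$. Then $Q(T_tg)\geq0$ for every $t$. Hence, if $\Gamma_t$ now refers to $g$, \eqref{e:energy} becomes
\begin{equation}\label{e:explicit}
\int_0^\infty\frac{\beta w\,x^{1-\theta}}{c}\,\Gamma_t^2\,\dd x\leq t\,Q(g)\leq t\int_0^\infty w\,x^{\theta-1}g^2\,\dd x .
\end{equation}
We insert the bound $|pT_rg|\leq p|g|+(\theta+1)y^{-\theta}\Gamma_t$, valid for $r\leq t$, into \eqref{e:duh}. By the Cauchy-Schwarz inequality,
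\begin{equation}\label{e:point}
w(x)|T_tg(x)|\leq\sup_{y\geq x}w|g|+\int_x^\infty w\beta\,p|g|\,\dd y+(\theta+1)\Big(t\,Q(g)\int_x^\infty\frac{wK}{y^{\theta+1}}\,\dd y\Big)^{1/2}.
\end{equation}

It remains to identify $\alpha$. We first check that $\int(1+x^2)\nu(\dd x)<\infty$. At infinity, this follows from \eqref{e:Phi}. Near $0$, note that \eqref{e:flux} reads $\Phi=\hat hN$, with $N(r):=(\theta+1)\int_r^\infty Kx^{-\theta}\nu(\dd x)$. Since $\nu$ has density $\hat hN/(ch)$, we have $-N'=\beta N\,ph/h\leq A\beta N$. So $N$ is bounded on $(0,1]$, and the density of $\nu$ is $O(x^{\theta-1})$ there.

Thus $f/h\in L^1(\mu)$. By the ergodic theorem, the Ces\`aro means of $P_t(f/h)$ converge to $\nu(f)$ in $L^1(\mu)$. By \eqref{e:point}, they converge pointwise to $\alpha$. Hence $\alpha=\nu(f)$. When $|f|\leq1+x^2$, the function $g=f-\nu(f)h$ stays in a bounded subset of $\cB$, and \eqref{e:gap} follows from \eqref{e:point}.

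Finally, if $\beta$ is constant, then $\cA\phi=0$ by \eqref{e:phi}. So $T_t\phi=\phi$, and \eqref{e:gap} forces $\nu(\phi)=0$. This completes the proof of Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}\label{s:T2}

We return to general kernels. In our units, Lemma \ref{L1} says that $\lambda\asymp1$, which is the first half of \eqref{e:tau}. Since $J(\dd x,\dd u)=\Phi(x)\beta(x)\dd x\,p(\dd u)h(ux)/h(x)$, the bounds \eqref{e:bracket} follow from \eqref{e:h} and \eqref{e:Phi}.

The estimate of $\tau$ takes three steps. We first use \eqref{e:cheeger}, which is an inequality of Cheeger type \cite{LS}, to bound the Green operator of $Y$ killed at time $H$. A quantitative Gearhart-Pr\"uss theorem then reduces the problem to the study of
\[
\Psi(z):=\Phi(1)\big(1-\EE_1(\e^{-zH})\big)
\]
on the imaginary axis. Last, we compare $\Psi(\ii\omega)$ with $D(\omega)$.

We write $\|\cdot\|$, $\|\cdot\|_m$ and $\|\cdot\|_J$ for the norms of $L^2(\mu)$, $L^2(m)$ and $L^2(J)$, and $\Delta f(x,u):=f(ux)-f(x)$. For a function $\vartheta(x,u)\geq0$, we define $\bar\vartheta$ by
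\[
\bar\vartheta(x)\,m(\dd x)=\int_{u\in(0,1)}\vartheta(x,u)J(\dd x,\dd u).
\]
By Jensen's inequality, $\|\bar\vartheta\|_m\leq\|\vartheta\|_J$.

\subsection{Bounding the Green operator}

\begin{lemma}\label{L5}
Let $\psi$ be absolutely continuous on the bounded subsets of $(0,1)$ and of $(1,\infty)$ that stay away from $0$. If $\Phi(r)|\psi'(r)|\dd r\leq g(r)m(\dd r)$, then
\[
\|\psi\|_m\leq C\big(\|g\|_m+|\psi(1-)|+|\psi(1+)|\big).
\]
\end{lemma}

\begin{proof}
Let $\Xi_n(x):=n\wedge\big|\int_1^x|\psi'(r)|\dd r\big|$. By Fubini's theorem and \eqref{e:cheeger},
\[
\|\Xi_n\|_m^2\leq C\int\Phi\,\Xi_n\,|\psi'|\,\dd r\leq C\|\Xi_n\|_m\|g\|_m .
\]
So $\|\Xi_n\|_m\leq C\|g\|_m$, and we let $n\to\infty$.
\end{proof}

Define $Rf(x):=\EE_x\big(\int_0^Hf(Y_t)\dd t\big)$ and $\cR g:=R(g\,\dd m/\dd\mu)$.

\begin{lemma}\label{L6}
We have $\|\cR g\|_m\leq C\|g\|_m$ and $\|Rf\|\leq C\|f\|$. Moreover, summing over the jumps of an excursion from $1$,
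\begin{equation}\label{e:second}
\EE_1\Big(\Big(\sum_j\vartheta(x_j,u_j)\Big)^2\Big)\leq C\|\vartheta\|_J^2\qquad\text{for every }\vartheta\geq0.
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $f:=g\,\dd m/\dd\mu$ is nonnegative, bounded and compactly supported. As $\EE_x(H)$ is locally bounded, $\chi:=Rf$ is then bounded. It satisfies $\chi(1-)=0$ and, by \eqref{e:kac}, $\chi(1+)=m(g)/\Phi(1)\leq C\|g\|_m$.

Start $Y$ from $1$. The martingale with terminal value $\int_0^Hf(Y_t)\dd t$ equals $\int_0^tf(Y_r)\dd r+\chi(Y_t)$ before time $H$, and it is continuous at $H$. It has finite variation, so its variance is the mean of the sum of its squared jumps. By \eqref{e:kac},
\[
\|\Delta\chi\|_J^2\leq\Phi(1)\,\EE_1\Big(\Big(\int_0^Hf(Y_t)\dd t\Big)^2\Big)=2\mu(f\chi)\leq2\|g\|_m\|\chi\|_m .
\]
Conditioning on the first jump shows that, away from $1$, $\chi$ is absolutely continuous and
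\[
c(x)\chi'(x)+K(x)\int\Delta\chi(x,u)\frac{h(ux)}{h(x)}\,p(\dd u)=-f(x).
\]
Hence $\Phi|\chi'|\dd r\leq(g+\overline{|\Delta\chi|})\,\dd m$. Lemma \ref{L5} gives
\[
\|\chi\|_m\leq C\|g\|_m+C(\|g\|_m\|\chi\|_m)^{1/2},
\]
which is the first claim. The second follows because $\mu\leq m$.

For the last claim, observe that the mean of $\sum_j\vartheta(x_j,u_j)$ over the jumps before $H$ is $\cR\bar\vartheta(y)$ when $Y$ starts from $y$. By the Markov property and \eqref{e:kac}, the left-hand side of \eqref{e:second} equals
\[
\frac1{\Phi(1)}\Big(\|\vartheta\|_J^2+2\int\vartheta(x,u)\,\cR\bar\vartheta(ux)\,J(\dd x,\dd u)\Big).
\]
The integral is at most $\|\vartheta\|_J\|\cR\bar\vartheta\|_m\leq C\|\vartheta\|_J^2$.
\end{proof}

We fix a constant $\rho\geq2$, depending on $A$ only, that bounds the norm of $R$ on $L^2(\mu)$. Since $R^n1(x)=\EE_x(H^n)/n!$, we deduce from \eqref{e:kac} that
\begin{equation}\label{e:moments}
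\Phi(1)\,\EE_1(H^{n+1})=(n+1)!\,\mu(R^n1)\leq(n+1)!\,\rho^n.
\end{equation}

\subsection{Applying the Gearhart-Pr\"uss theorem}

We use the following result of Wei \cite[Theorem 1.3]{Wei}. Suppose that $\mathcal G$ generates a strongly continuous contraction semigroup on a complex Hilbert space, and that $\|(\mathcal G-\ii\omega)f\|\geq a\|f\|$ for all real $\omega$ and all $f$ in its domain. Then $\|\e^{t\mathcal G}\|\leq\e^{\pi/2-at}$ for all $t\geq0$.

\begin{proposition}\label{P}
\begin{enumerate}
\item With $\varepsilon_*:=\inf\{|\Psi(\ii\omega)|:\omega\geq1/(2\rho)\}$, we have
\[
\|P_t-P_\infty\|\leq\exp\Big(\frac\pi2-\frac t{3\rho+1/\varepsilon_*}\Big).
\]
\item If $\omega\geq1/(2\rho)$ and $\varepsilon:=|\Psi(\ii\omega)|\leq1/(100\rho)$, then $\|P_t-P_\infty\|\geq\e^{-2\varepsilon t}$ for all $t\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $R_zf(x):=\EE_x\big(\int_0^H\e^{-zt}f(Y_t)\dd t\big)$ and $\varphi_z(x):=\EE_x(\e^{-zH})$.

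(i) For $\operatorname{Re}z>0$, the strong Markov property expresses the resolvent of $Y$ as
\[
U_zf=R_zf+\frac{\Phi(1)R_zf(1)}{\Psi(z)}\,\varphi_z .
\]
We have $\|R_zf\|\leq\rho\|f\|$ and $|\varphi_z|\leq1$. By \eqref{e:kac}, $|\Phi(1)R_zf(1)|\leq\|f\|$. Hence $\|U_z\|\leq\rho+1/|\Psi(z)|$. Furthermore,
\[
|\Phi(1)R_zf(1)-\mu(f)|\leq|z|\,\Phi(1)\,\EE_1\Big(\int_0^Ht|f(Y_t)|\dd t\Big)=|z|\,\mu(R|f|)\leq|z|\rho\|f\|.
\]
For $f=1$, this reads $|\Psi(z)/z-1|\leq|z|\rho$. So if $|z|\leq1/(2\rho)$ and $\mu(f)=0$, then $\|U_zf\|\leq3\rho\|f\|$. Now write $f=U_z(z-\mathcal G)f$, where $\mathcal G$ is the generator of $P_t$ on functions with mean zero, and let $z$ tend to $\ii\omega$. We find that Wei's theorem applies with $a=1/(3\rho+1/\varepsilon_*)$.

(ii) By \eqref{e:moments}, $\Psi$ is analytic on $\{\operatorname{Re}z>-1/\rho\}$, and $|\Psi''(z)|\leq16\rho$ when $\operatorname{Re}z\geq-1/(2\rho)$. The Cauchy-Schwarz inequality gives
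\[
|\Psi'(\ii\omega)-1|\leq\Phi(1)\,\EE_1\big(H|1-\e^{-\ii\omega H}|\big)\leq(2\rho)^{1/2}\big(2\operatorname{Re}\Psi(\ii\omega)\big)^{1/2}\leq2\sqrt{\rho\varepsilon}.
\]
If $\varepsilon>0$, then on the circle $|z-\ii\omega|=2\varepsilon$,
\[
|\Psi(z)-(z-\ii\omega)|\leq\varepsilon\big(1+4\sqrt{\rho\varepsilon}+32\rho\varepsilon\big)<2\varepsilon .
\]
By Rouch\'e's theorem, $\Psi$ has a zero $z$ with $|z-\ii\omega|\leq2\varepsilon$, and this is also true when $\varepsilon=0$. Note that $z\neq0$.

The function $\varphi_z$ is dominated by $\sum_n(2\rho)^{-n}R^n1$, so it belongs to $L^2(\mu)$. It is not null, since $\varphi_z(1-)=1$. Let $H=H_1<H_2<\cdots$ be the successive visits to $1$, and $H^t$ the first of them after time $t$. Then
\[
\e^{-zH^t}=\e^{-zH}+\sum_{n\geq1}\mathbf 1_{\{H_n\leq t\}}\,\e^{-zH_n}\big(\e^{-z(H_{n+1}-H_n)}-1\big).
\]
The series converges in $L^1$, and its terms are centered because $\Psi(z)=0$. Taking expectations gives $\e^{-zt}P_t\varphi_z=\varphi_z$. As $z\neq0$, we have $\mu(\varphi_z)=0$, and the claim follows.
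\end{proof}

\subsection{Comparing $\Psi(\ii\omega)$ with $D(\omega)$}

\begin{lemma}\label{L7}
\begin{enumerate}
\item For every $\omega\in\RR$, we have $D(\omega)\leq C|\Psi(\ii\omega)|$.
\item If $\omega\geq\lambda$ and $D(\omega)\leq1/C$, then $|\Psi(\ii\omega')|\leq CD(\omega)$ for some $\omega'\geq1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\varphi:=\varphi_{\ii\omega}$. We argue as in Lemma \ref{L6}, now with the martingale whose terminal value is $\e^{-\ii\omega H}$. This gives
\[
\|\Delta\varphi\|_J^2=\Phi(1)\big(1-|\varphi(1)|^2\big)\leq2|\Psi(\ii\omega)|.
\]
Away from $1$, $\varphi$ solves
\[
c(x)\varphi'(x)+K(x)\int\Delta\varphi(x,u)\frac{h(ux)}{h(x)}\,p(\dd u)=\ii\omega\varphi(x).
\]
Hence $\psi(x):=\e^{-\ii\omega s(1,x)}\varphi(x)$ satisfies $\Phi|\psi'|\dd r\leq\overline{|\Delta\varphi|}\,\dd m$. Also $\psi(1-)=1$ and $|\psi(1+)-1|=|\Psi(\ii\omega)|/\Phi(1)\leq C|\Psi(\ii\omega)|^{1/2}$. Lemma \ref{L5} yields $\|\psi-1\|_m^2\leq C|\Psi(\ii\omega)|$. Finally, $|\Delta\varphi(x,u)|=|\psi(x)-\e^{-\ii\omega s(ux,x)}\psi(ux)|$, so
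\[
\big|1-\e^{-\ii\omega s(ux,x)}\big|\leq|\Delta\varphi(x,u)|+|\psi(x)-1|+|\psi(ux)-1|.
\]
The square of the left-hand side has $J$-integral $2D(\omega)$, and (i) follows.

(ii) Let $\vartheta(x,u)\in[-\pi,\pi)$ be the residue of $\omega s(ux,x)$ modulo $2\pi$, so that $\|\vartheta\|_J^2\leq5D(\omega)$. Put $v:=\int\vartheta\,\dd J$ and $\omega':=\omega-v$. Then $v^2\leq CD(\omega)$, and since $\lambda\geq1/2$, we have $\omega'\geq1/4$ when $D(\omega)$ is small enough. By \eqref{e:sum}, $\omega'H$ is congruent modulo $2\pi$ to
\[
\Theta:=\sum_j\vartheta(x_j,u_j)-vH,
\]
and $\Theta$ is centered by \eqref{e:kac}. Therefore $|\Psi(\ii\omega')|\leq\frac12\Phi(1)\EE_1(\Theta^2)$. This is at most $CD(\omega)$, by \eqref{e:second} and \eqref{e:moments}.
\end{proof}

\subsection{Proof of \eqref{e:tau} and of Corollary \ref{C}}

For every integer $n\geq1$, we have $1-\cos na\leq n^2(1-\cos a)$, and hence $D(n\omega)\leq n^2D(\omega)$. So replacing $\lambda$ by any number $\asymp1$ in the definition of $D$ changes $D$ by a bounded factor only. Lemma \ref{L7}(i) now gives $\varepsilon_*\geq D/C$. Since $D\leq C$, Proposition \ref{P}(i) shows that $\tau\leq C/D$, and thus also that $\mathrm{gap}\geq D/C$.

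Conversely, suppose that $D$ is smaller than a suitable constant $1/C$. Lemma \ref{L7}(ii) and Proposition \ref{P}(ii) then give $\|P_t-P_\infty\|\geq\e^{-CDt}$. Hence $\mathrm{gap}\leq CD$ and $\tau\geq1/(CD)$. In the remaining case $D\asymp1$, it suffices to check that $\tau\geq1/C$. Let $r$ be the median of $\mu$ and $f(x):=\operatorname{sgn}(x-r)$. The stationary process crosses $r$ on average $2t\Phi(r)$ times before time $t$, so $\mu(fP_tf)\geq1-4t\Phi(r)\geq1-Ct$. The proof of Theorem \ref{T2} is complete.

\begin{proof}[Proof of Corollary \ref{C}]
We use \eqref{e:bracket}, the bound $\kappa(1)\leq8A^2$, and the fact that the average of $1-\cos$ over an interval of length $L$ is at least $(1\wedge L^2)/C$.

(i) On the upper half of the given interval, $u\geq1/(2A)$. There, the derivative of $u\mapsto s(ux,x)$ has modulus $x/c(ux)\asymp x/c(x)$, and $x/c(x)\geq1$ for $x>1$. Hence $\int(1-\cos(\omega s(ux,x)))u^Cp(\dd u)\geq1/C$ for all $x>1$ and $\omega\geq\lambda$. It follows that $D\asymp1$.

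(ii) Here $s(ux,x)=\ln(1/u)$ does not depend on $x$, and $u^C\asymp1$ on the support of $p$. This gives the formula. In the example, $\ln(1/u)$ has a density $\asymp1/\sigma$ on an interval of length $\asymp\sigma$ that contains $\ln2$. So the integral is at least $\sigma^2/C$ for all $\omega\geq1$, and at most $C\sigma^2$ for $\omega=2\pi/\ln2$.

(iii) Put $b:=\gamma+1-\alpha$ and $\epsilon:=(1-\alpha)/b\in(0,1]$. In our units, $\kappa(x)=8Ax^b/b$. Thus $s(x/2,x)=\ell\,\kappa(x)^\epsilon$, where $\ell=s(\frac12,1)(b/(8A))^\epsilon\asymp1$. With $t_1:=8A^2$, we get
\[
\frac1C\int_{t_1}^{t_1+1}\big(1-\cos(\omega\ell t^\epsilon)\big)\dd t\leq D(\omega)\leq C\int_0^\infty\big(1-\cos(\omega\ell t^\epsilon)\big)\e^{-t/C}\dd t.
\]
On $[t_1,t_1+1]$, the derivative of $\omega\ell t^\epsilon$ is $\asymp\omega\epsilon$, so $D\geq\epsilon^2/C$. For the upper bound, take $\omega=2\pi/\ell$ and use $|t^\epsilon-1|\leq\epsilon(1\vee t)|\ln t|$.
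\end{proof}

\subsection{Miscellaneous comments}\label{s:MC}

\begin{enumerate}
\item In Theorem \ref{T1}, it would not be enough to assume that $x^\epsilon K(x)/c(x)$ is nondecreasing, however small $\epsilon>0$ is. Take the uniform kernel, $c(x)=x$ and $K(x)=x^{1-\epsilon}$. Then $\lambda=1$, and $f(x)=x^\epsilon-x/(1+\epsilon)$ satisfies $T_tf=\e^{\epsilon t}f$.

\item The constant $C(x)$ in \eqref{e:gap} is made explicit by \eqref{e:point}, and \eqref{e:explicit} contains no unspecified constant at all. For the uniform kernel with $c(x)=x$ and $K(x)=x^\gamma$, Theorem \ref{T1} gives the exponent $1$ for every $\gamma\geq1$. This may be compared with the exponent $1/2$ obtained for $\gamma\geq2$ in \cite{GS}, and with the bound of \cite{CGY} quoted in the Introduction. The norms used in these works differ from ours, in particular in their dependence on the initial mass.

\item The form $Q$ depends on $c$ and $K$ only through $\beta=K/c$. Suppose that $\beta$ is fixed, and that the growth rate switches at arbitrary times between functions that satisfy the assumptions of Theorem \ref{T1} and are bounded by a common function $\bar c$. Adding up the inequalities \eqref{e:energy} shows that they hold for the product of the semigroups, with $\bar c$ in place of $c$. By Lemma \ref{L4}, the bound \eqref{e:explicit} then holds, again with $\bar c$, on the hyperplane of functions $f$ such that $\hat f_t(x_0)=0$. So there is at most one exponentially growing mode in such a fluctuating environment as well.

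\item General descriptions of the relaxation time of nonreversible Markov processes in terms of singular values can be found in \cite{Cha,EL}. The point of Theorem \ref{T2} is to evaluate this time, with constants that do not depend on the rates. We have not tried to optimize these constants. We do not know the best lower bound on the ratio between the gap and $\lambda$ for kernels other than powers, because the symmetry behind \eqref{e:diss} relies on their product form.
\end{enumerate}

\end{document}
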